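\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mz}{\M_{\Z}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{The integral span of Schur MacMahon series of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

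\begin{document}

\begin{abstract}
We determine, for every $N$, the lattice spanned by the Schur MacMahon series with at most $N$ boxes. It contains all integral quasimodular forms of weight at most $k$ if and only if $N\geq\lfloor k/2\rfloor+\lfloor k/6\rfloor+\lfloor k/18\rfloor+\cdots$. This proves the effective spanning conjecture of Bachmann and Yu with the optimal bound, and shows that the bound they suggested fails from weight $18$ on. We also show that their basis theorem holds over $\Z_{(2)}$, and at no odd prime.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we describe the position of the Schur MacMahon series inside the ring of quasimodular forms with integer Fourier coefficients. We find the exact number of boxes needed in each weight, give an integral form of the basis theorem for these series, and compute the elementary divisors of their span.

Let $\M=\Q[G_2,G_4,G_6]=\bigoplus_k\M_k$ be the ring of quasimodular forms of Kaneko--Zagier \cite{KZ}, where for even $k\geq2$
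\[
 G_k=-\frac{B_k}{2\,k!}+\frac1{(k-1)!}\sum_{n\geq1}\sigma_{k-1}(n)q^n,
 \qquad E_k=-\frac{2\,k!}{B_k}G_k .
\]
Put $\Mz=\M\cap\Z[[q]]$, and let $F_{\leq k}\Mz$ consist of its elements of mixed weight at most $k$. Bachmann--Yu \cite{BY} attach to a partition $\lambda$ the \emph{Schur MacMahon series}
\[
 g(\lambda)=s_\lambda\Bigl(\frac q{(1-q)^2},\frac{q^2}{(1-q^2)^2},\dots\Bigr)\in F_{\leq2|\lambda|}\Mz ,
\]
where $s_\lambda$ is the Schur function. Its component of weight $2|\lambda|$ is the \emph{Schur Eisenstein series} $G(\lambda)$. The columns $A_r=g((1^r))$ are MacMahon's sums-of-divisors, whose quasimodularity is due to Andrews--Rose \cite{AR}. We write
\[
 \cG_N=\sum_{|\lambda|\leq N}\Z\,g(\lambda),\qquad
 \cS_n=\sum_{|\lambda|=n}\Z\,G(\lambda).
\]

The basis theorem of \cite{BY} says that the $g(\lambda)$ with $\lambda_1\leq3$ form a $\Q$-basis of $\M$. Over $\Z$, Bachmann--Yu conjectured that the $g(\lambda)$ span $\Mz$, and more precisely that $F_{\leq k}\Mz\subseteq\cG_{B(k)}$ for an explicit function $B$. They computed the least $B(k)$ for $k\leq16$ and suggested $B(k)=\lfloor k/2\rfloor+\lfloor k/6\rfloor$ \cite[\S4.2--4.3]{BY}.

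The closest related results are $p$-adic. For modular forms, the analogue of $\Mz$ is the ring of divided congruences, for which Katz \cite{Ka} constructed Artin--Schreier generators. Recently Barake--Franc--Mason--Nasserden \cite[Thm.~D]{BFMN} proved a generation theorem for $p$-adic modular forms. It implies that every element of $\Mz$ is a $p$-adic limit of integer polynomials in the $A_r$, but it asserts neither an exact representation nor a bound on the number of boxes. Our first main result gives both.

\begin{mainthm}\label{main:span}
For every $k\geq0$ one has $F_{\leq k}\Mz\subseteq\cG_N$ if and only if
\[
 N\geq B(k):=\Bigl\lfloor\frac k2\Bigr\rfloor+\Bigl\lfloor\frac k6\Bigr\rfloor
 +\Bigl\lfloor\frac k{18}\Bigr\rfloor+\Bigl\lfloor\frac k{54}\Bigr\rfloor+\cdots .
\]
In particular $\Mz=\Z[A_1,A_2,A_3,\dots]$.
\end{mainthm}

Thus $B(2n)=n+v_3(n!)$, where $v_p$ is the $p$-adic valuation. The bound suggested in \cite{BY} is too small for every $k\geq18$. For example, with $\varphi=\prod_{m\geq1}(1-q^m)$, the series
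\begin{equation}\label{eq:Psi}
 \Psi_n=\frac1\varphi\sum_{m\in\Z}(-1)^m\binom{m(3m-1)/2}{n}q^{m(3m-1)/2}\in F_{\leq2n}\Mz
\end{equation}
requires exactly $B(2n)$ boxes (Example~\ref{ex:Psi}).

The second main result is the integral form of the basis theorem.

\begin{mainthm}\label{main:basis}
For every $n\geq0$ the family $\{g(\lambda)\mid\lambda_1\leq3,\ |\lambda|\leq n\}$ is a $\Z_{(2)}$-basis of $F_{\leq2n}\Mz\otimes\Z_{(2)}$. For an odd prime $p$, the family of all $g(\lambda)$ with $|\lambda|\leq n$ spans $F_{\leq2n}\Mz\otimes\Z_{(p)}$ if and only if $2n<p(p-1)$.
\end{mainthm}

The third main result describes completely what happens at the odd primes. Define integers $\mu_p(k)$ by
\[
 \sum_{k\geq0}\mu_p(k)s^k=\frac{1-s^{(p-1)/2}}{(1-s)(1-s^2)(1-s^3)} .
\]

\begin{mainthm}\label{main:lattice}
\begin{enumerate}[(i)]
\item Let $f=\sum_{n=0}^Nf_n\in\Mz$ with $f_n\in\M_{2n}$. Then $f\in\cG_N$ if and only if
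\[
 p^{\lfloor2(N-n)/(p-1)\rfloor}f_n\in\cS_n\otimes\Z_{(p)}
 \qquad\text{for all $n\leq N$ and all odd primes $p$.}
\]
\item For $N\geq n$ the group $F_{\leq2n}\Mz/(F_{\leq2n}\Mz\cap\cG_N)$ is finite of odd order. For an odd prime $p=2d+1$ its $p$-part is isomorphic to
\[
 \bigoplus_{\substack{i,k\geq0\\ di+k\leq n}}\bigl(\Z/p^{e(i,k)}\Z\bigr)^{\mu_p(k)},
 \qquad
 e(i,k)=\max\Bigl(0,\ i+v_p(i!)-\Bigl\lfloor\frac{N-k}d\Bigr\rfloor\Bigr).
\]
\end{enumerate}
\end{mainthm}

For $N=n\leq8$ this reproduces the indices computed in \cite{BY}, which are all powers of $3$. The prime $5$ first occurs in weight $20$.

The proofs are local at $p$. We exhaust $\Mz\otimes\Z_{(p)}$ by the rings of forms that stay integral under small rescalings of the weight and small translations of $G_2$. Each ring arises from the previous one by dividing a single congruence by $p$, that is, by a N\'eron blow-up. At odd $p$ the congruences attached to rescaling come from the $A_r$ with $2r=p^{a+1}-1$, and are of the Artin--Schreier type found by Katz. Macdonald's identity for $\mathfrak{sl}_p$ shows that they already occur in weight $(p-1)p^a$. This gap accounts for the whole discrepancy between weight and number of boxes. The form of Main Theorem~\ref{main:lattice}(i), integrality together with a bound on denominators, is modelled on Adams' description of the cooperations in connective $K$-theory \cite[Part~III, \S17]{Ad}; see also \cite{BOSS}.

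Section~\ref{sec:theta} computes the ring spanned by the Schur Eisenstein series at odd primes. Section~\ref{sec:deform} introduces the deformed Fourier expansions and constructs the congruences. Section~\ref{sec:bases} gives bases at every prime and proves the three main theorems.

\section{The theta function and the Schur Eisenstein lattice}\label{sec:theta}

\subsection{Notation and known results}
Fix a prime $p$, put $\cO=\Z_{(p)}$, and for odd $p$ put $d=(p-1)/2$. From now on $\cG_N$ and $\cS_n$ denote the spans over $\cO$, and $\M_\cO=\M\cap\cO[[q]]$. Elements of $\M$ have bounded denominators, so $\M_\cO=\Mz\otimes\cO$.

The \emph{degree} of a form is half of its highest weight, and $[f]_n$ is the component of $f$ of weight $2n$. For an $\cO$-subalgebra $R\subseteq\M$ let
\[
 \gr R=\bigoplus_{n\geq0}\{[f]_n\mid f\in R,\ \deg f\leq n\}\subseteq\M
\]
be its ring of leading terms. If the leading terms of a family in $R$ form a basis of $\gr R$, then its members of degree $\leq n$ form a basis of $\{f\in R\mid\deg f\leq n\}$.

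Put $\ee_r=G((1^r))=[A_r]_r$. The module $\cG_N$ is spanned by the products $A_{r_1}\cdots A_{r_k}$ with $\sum r_i\leq N$. Hence $\cS:=\bigoplus_n\cS_n=\cO[\ee_1,\ee_2,\dots]$, and $\cS_n=[\cG_n]_n$. By the proof of \cite[Prop.~2.1]{BY}, $E_{2n}\in\cG_n$ for $n=1,2,3$. With $u=2\sinh(T/2)$ set
\[
 \Theta(T)=u\prod_{m\geq1}\frac{(1-q^me^T)(1-q^me^{-T})}{(1-q^m)^2}.
\]
Then, by \cite[Thm.~1.1]{Ba} (see also \cite[\S2.4]{BY}),
\begin{equation}\label{eq:theta}
 \Theta(T)=T\exp\Bigl(-\sum_{m\geq1}\frac{G_{2m}}mT^{2m}\Bigr)
 =\sum_{r\geq0}(-1)^r\ee_rT^{2r+1}=\sum_{r\geq0}(-1)^rA_ru^{2r+1}.
\end{equation}
The Weierstrass function $\wp=-(\log\Theta)''-2G_2$ satisfies
\begin{equation}\label{eq:wp}
 \wp'^2=4(\wp^3-30G_4\wp-70G_6).
\end{equation}

We use two classical results on congruences. The first is Katz's theorem on the weight action \cite[Cor.~1.7]{Ka}, combined with Serre's theorem that $E_2$ is a $p$-adic modular form of weight $2$ \cite[\S2.1]{Se}. It holds for all $p$; see \cite[\S6]{BFMN} for an account in level one.

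\begin{thm}[Katz, Serre]\label{thm:katz}
If $f\in\M_\cO$ and $w\in\cO^\times$, then $\sum_nw^{2n}[f]_n\in\M_\cO$.
\end{thm}

\begin{thm}[Swinnerton-Dyer {\cite[\S3]{SD}}]\label{thm:sd}
Let $p\geq5$ and $H=\cO[E_4,E_6]$. The ring $H$ contains every homogeneous modular form with coefficients in $\cO$. The forms $E_{p-1},E_{p+1}$ lie in $H$ and are coprime in $H/pH$. The kernel of $H\to\F_p[[q]]$ is $(p,E_{p-1}-1)$.
\end{thm}

\subsection{Divided powers}
Define
\[
 (x,y,z)=\begin{cases}
 (G_2,G_4,G_6),&p=2,\\
 (\ee_1,\ee_2,\ee_3),&p=3,\\
 (G_{p-1},G_{p+1},G_2),&p\geq5.
 \end{cases}
\]
For $p\leq3$ put $\fB=\{1\}$. For $p\geq5$ the congruences of von Staudt--Clausen and Kummer show that $px$ and $py$ are unit multiples of $E_{p-1}$ and $E_{p+1}$, and that $G_{2m}\in H$ for $2\leq m<d$. By Theorem~\ref{thm:sd}, $H/(p,px,py)$ has Hilbert series
\[
 \frac{(1-s^d)(1-s^{d+1})}{(1-s^2)(1-s^3)},
\]
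a polynomial of degree $p-5$. Let $\fB$ be a set of monomials in $E_4,E_6$ lifting a basis of this quotient. By Nakayama's lemma and comparison of ranks, $H=\bigoplus_{b\in\fB}b\,\cO[px,py]$. In all cases
\[
 K:=\bigoplus_{b\in\fB}b\,\cO[x,y,z]
\]
is a subring of $\cS$ with $K\otimes\Q=\M$, and the span of $\fB$ is closed under multiplication modulo $pK$.

Write $\gamma_k(f)=f^k/k!$, and put $y_l=\gamma_{p^l}(y)$ and $z_l=\gamma_{p^l}(z)$. Then $y_l^p$ is a unit multiple of $py_{l+1}$, and $\gamma_k(y)$ is a unit multiple of $\prod_ly_l^{k_l}$, where the $k_l$ are the base $p$ digits of $k$. The same holds for $z$. For odd $p$ put
\[
 r_j=\tfrac12\bigl(p^{\lfloor j/2\rfloor}+p^{\lceil j/2\rceil}\bigr)\qquad(j\geq0).
\]
The degrees of the $y_l$ and $z_l$ are then the distinct numbers $r_0<r_1<\cdots$, with $r_0$ omitted if $p=3$.

\begin{prop}\label{prop:S}
Let $p$ be odd. The elements $b\,x^i\gamma_k(y)\gamma_l(z)$ with $b\in\fB$ and $i,k,l\geq0$ form an $\cO$-basis of $\cS$. If $\zeta\in\{y_l,z_l\mid l\geq1\}$ has degree $r$, then $\ee_r$ is a unit multiple of $\zeta$ plus a polynomial over $K$ in the $y_h,z_h$ of degree less than $r$.
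\end{prop}

\begin{proof}
We expand $\Theta$ in an algebraic local parameter, a standard device for the denominators of the sigma function (cf.\ \cite{On,BKY}). Put $\sigma=\Theta$ for $p=3$ and $\sigma=\Theta e^{zT^2}$ for $p\geq5$. By \eqref{eq:theta} and \eqref{eq:wp}, $P=-(\log\sigma)''$ satisfies $P'^2=4(P^3+\alpha_1P^2+\alpha_2P+\alpha_3)$, where
\[
 (\alpha_1,\alpha_2,\alpha_3)=\begin{cases}
 (-6x,\ 60y-18x^2,\ -210z+90xy-18x^3),&p=3,\\
 (0,\ -E_4/48,\ E_6/864),&p\geq5.
 \end{cases}
\]
Let $t=P^{-1/2}=T+\cdots$ and write $(1+\alpha_1t^2+\alpha_2t^4+\alpha_3t^6)^{-1/2}=\sum_n\omega_nt^{2n}$. This series is $dT/dt$. Integration gives
\begin{equation}\label{eq:t}
\begin{gathered}
 T=\sum_{n\geq0}\frac{\omega_nt^{2n+1}}{2n+1},\qquad
 (\log\sigma)'=-\sum_{n\geq0}\frac{\omega_nt^{2n-1}}{2n-1},\\
 \log\frac\sigma t=\sum_{N\geq1}\ell_Nt^{2N},\qquad
 \ell_N=-\frac12\sum_{n+m=N}\frac{\omega_n\omega_m}{N(2n-1)}.
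\end{gathered}
\end{equation}
Let $J\subset K$ be the ideal generated by $p$ and $\fB\setminus\{1\}$, and let $I=J+yK+zK$. We claim:
\begin{enumerate}[(a)]
\item $\gamma_k(f)\in K$ for all $f\in J$ and $k\geq0$;
\item $\omega_n/(2n+1)\in K$;
\item $\omega_n\omega_m\in p^vI$, where $N=n+m\geq1$ and $v=v_p(N(2n-1))$.
\end{enumerate}

\emph{The case $p=3$.} Here $J=3K$, so (a) is clear. We have $\alpha_1\in3K$ and $\alpha_2,\alpha_3\in3I$. Each monomial in the $\alpha_i$ occurring in $\omega_n$ has at least $\lceil n/3\rceil$ factors, and $v_3(2n\pm1)\leq\lceil n/3\rceil$. This gives (b).

For (c) we first show $v\leq\lceil n/3\rceil+\lceil m/3\rceil$. This is clear unless $3$ divides both $N$ and $2n-1$. In that case the right side is $N/3+1$. For $N=3,6,9$ we have $v\leq2,3,4$ respectively, and for $N\geq12$ we have $3^v<2N^2<3^{N/3+2}$. This settles every monomial containing $\alpha_2$ or $\alpha_3$. The monomial $\alpha_1^N$ needs $v<N$. This follows from the same bound for $N\geq3$ and is obvious for $N\leq2$.

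Finally, $\ell_2=-\alpha_2/12$ contains $y$ with coefficient $-5$, and $\ell_3=\frac2{15}\omega_3-\frac29\omega_1\omega_2$ contains $z$ with coefficient $14$.

\emph{The case $p\geq5$.} The part $H_N$ of $H$ of degree $N$ contains $\omega_n\omega_m$. It is spanned by elements $b(px)^i(py)^j$ with $i+j\geq(N-p+5)/(d+1)$. We deduce
\begin{equation}\label{eq:HN}
 H_N\subseteq J\ \ (N\geq1),\qquad H_N\subseteq pJ\ \ (N\geq p),\qquad H_N\subseteq p^3K\ \ (N\geq2p).
\end{equation}
For the middle inclusion note that $i+j\geq1$, and that $i+j=1$ forces $b\neq1$. For $e\geq2$ one has $p^e-2p+9\geq2e(p+1)$, and therefore
\begin{equation}\label{eq:HN2}
 H_N\subseteq p^{2e}K\ \ (2N+1\geq p^e),\qquad H_N\subseteq p^{2e+1}K\ \ (2N>p^e).
\end{equation}
It suffices to check (a) on the generators of $J$. If $1\neq b\in\fB$ and $k\geq p$, then $b^k$ has degree at least $2k$, and $(2k-p+5)/(d+1)\geq k/(p-1)\geq v_p(k!)$. This proves (a).

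Next compare the coefficients of $t^{p-2}$ and $t^p$ in $(\log\sigma)'=T^{-1}-2\sum_{m\geq2}G_{2m}T^{2m-1}$. Using \eqref{eq:t} and $\omega_1=0$ we get
\begin{equation}\label{eq:omega}
 \omega_d/p\in-2x+H_d,\qquad \omega_{d+1}/p\in2y+H_{d+1}.
\end{equation}
Now (b) follows from \eqref{eq:omega} if $2n+1=p$, from \eqref{eq:HN} if $3p\leq2n+1<p^2$, and from \eqref{eq:HN2} if $2n+1\geq p^2$. In the other cases $2n+1$ is a unit.

For (c), if $p^e<2N<p^{e+1}$ with $e\geq2$, then $v\leq2e$ and \eqref{eq:HN2} applies. If $2p\leq N<p^2/2$, then $v\leq2$ and \eqref{eq:HN} applies. Let $N<2p$. If $2n-1=p$, then $\omega_n\in pI$, and $v=1$ unless $N=p$; in that case $v=2$ and $\omega_m=\omega_d\in pK$. If $2n-1\neq p$, then either $v=0$, or $v=1$ and $N\geq p$, so \eqref{eq:HN} applies again.

Finally, $\ell_{d+1}\equiv-y/(d+1)\pmod J$ by \eqref{eq:omega}, and $\log(\Theta/\sigma)=-zT^2$.

\emph{Conclusion.} By (b) we have $t\in K[[T]]$. By (c) we can write
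\[
 \log(\Theta/t)=\Lambda_0+y\Lambda_1+z\Lambda_2,\qquad \Lambda_0\in J[[T^2]],\quad\Lambda_1,\Lambda_2\in K[[T^2]],
\]
where in each of the three summands the coefficient of $T^{2N}$ is homogeneous of degree $N$. The coefficients computed above show that $\Lambda_1$ and $\Lambda_2$ begin with unit multiples of $T^{2\deg y}$ and $T^{2\deg z}$. Thus
\[
 \Theta=t\,e^{\Lambda_0}\sum_{k,l\geq0}\gamma_k(y)\gamma_l(z)\Lambda_1^k\Lambda_2^l,
\]
and $e^{\Lambda_0}\in K[[T]]$ by (a). Comparing coefficients shows that all $\ee_r$ lie in $K[y_l,z_l\mid l\geq0]$ and proves the second assertion. By induction on the degree, that assertion implies $y_l,z_l\in\cS$, which proves the first.
\end{proof}

\subsection{Towers}
Let $p$ be arbitrary. Let $x_0=x,x_1,\dots,x_i\in\M$ be homogeneous with $\deg x_h=p^h\deg x$, and let
\[
 L=K[x_0,\dots,x_i,\ y_0,\dots,y_k,\ z_0,\dots,z_l].
\]
An \emph{$x_h$-relation} is a homogeneous element $cx_h^p+f$, where $c\in\cO^\times$ and $f$ is a polynomial over $\cO$ in $\fB$, $y_0,\dots,y_k$, $z_0,\dots,z_l$ and $x_0,\dots,x_h$ which has degree less than $p$ in $x_h$, and all terms have degree $p\deg x_h$. We call $L$ a \emph{tower} if $pL$ contains an $x_h$-relation for every $h<i$.

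\begin{lem}\label{lem:tower}
Let $L$ be a tower.
\begin{enumerate}[(i)]
\item A basis of $L$ is given by the products of an element of $\fB$ with a monomial in the $x_h,y_h,z_h$ whose exponents, except those of $x_i,y_k,z_l$, are less than $p$.
\item If $\rho$ is $y_k^p$, $z_l^p$ or an $x_i$-relation, then $\rho$ is not a zero divisor in $L/pL$, and $L[\rho/p]$ is again a tower.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $p$, products of elements of $\fB$ lie in the span of $\fB$, and $y_h^p$ for $h<k$ and $z_h^p$ for $h<l$ vanish. Applying an $x_h$-relation lowers the exponents of $(x_i,\dots,x_0)$ lexicographically. So the products in (i) span $L/pL$, and hence $L$. Their generating series is the Hilbert series $\mathcal H(s)$ of $K$, which is also that of $L$. This proves (i).

In the same way $L/(p,\rho)$ is spanned by those products in which the relevant last exponent is also less than $p$. Its Hilbert series is therefore at most $(1-s^{\deg\rho})\mathcal H(s)$ coefficientwise. This forces multiplication by $\rho$ on $L/pL$ to be injective. The last claim holds by definition.
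\end{proof}

\section{Deformed Fourier expansions}\label{sec:deform}

\subsection{Dividing a congruence by $p$}
Let $\tau_{w,c}:\M\to\M[w,c]$ be the algebra homomorphism with $G_2\mapsto w^2G_2-c$ and $G_k\mapsto w^kG_k$ for $k\geq4$. Then
\begin{equation}\label{eq:tau}
 \tau_{w,c}\Theta(T)=w^{-1}e^{cT^2}\Theta(wT),\qquad
 \tau_{w,c}\circ\tau_{w',c'}=\tau_{ww',\,w'^2c+c'} .
\end{equation}
For $a\geq1$, $j\geq0$ and indeterminates $X,U$ define
\[
 R_{a,j}=\bigl\{f\in\M\ \big|\ \tau_{1+p^aX,\,p^jU}f\in\cO[[q]][X,U]\bigr\}.
\]
These rings increase with $a$ and $j$. Since denominators are bounded, $R_{a,j}\otimes\Q=\M$, and every $f\in\M_\cO$ lies in $R_{a,j}$ for large $a$ and $j$. So their union is $\M_\cO$. Reducing the deformed expansion modulo $p$ gives a homomorphism
\[
 \pi=\pi_{a,j}:R_{a,j}\longrightarrow\F_p[[q]][X,U]
\]
with kernel $pR_{a,j}$. On $R_{a,j}$ the maps $\pi_{a+1,j}$ and $\pi_{a,j+1}$ are obtained from $\pi_{a,j}$ by setting $X=0$ and $U=0$ respectively. By Gauss's lemma, a power of $w=1+p^aX$ affects neither the integrality of a deformed expansion nor its reduction.

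\begin{prop}\label{prop:step}
Let $R=R_{a,j}$, and let $h\in\M$ satisfy $ph\in R$.
\begin{enumerate}[(i)]
\item If $\pi(ph)\in\F_p^\times U$, then $R_{a,j+1}=R[h]$.
\item If $\pi(ph)\in\F_p^\times(X^p-X)$, then $R_{a+1,j}=R[h]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\in R$ write $\tau_{1+p^aX',\,p^jU'}f=\sum f_{kl}X'^kU'^l$. By the composition rule in \eqref{eq:tau}, the $f_{kl}$ lie in $R$ and $\sum\pi(f_{kl})X'^kU'^l=\pi(f)(X+X',U+U')$. Hence $\pi(R)$ is stable under the Hasse derivatives $\partial_X^{(k)}$ and $\partial_U^{(k)}$.

Let $R'$ be the larger ring and $\pi'$ its reduction map. We claim that
\begin{equation}\label{eq:kernel}
 f\in R,\quad\pi'(f)=0\quad\Longrightarrow\quad f\in pR+phR .
\end{equation}
Put $\bar f=\pi(f)$. In case (i), Taylor's formula $0=\bar f(X,0)=\sum_k(-U)^k\partial_U^{(k)}\bar f$ shows that $\bar f\in U\pi(R)$.

In case (ii) we have $\bar f(0,U)=0$. Apply Theorem~\ref{thm:katz} with $w=1+p^at$, $t\in\Z$, to the coefficients of $p^{-1}\tau_{1,p^jU}f$. This gives $\bar f(t,U)=0$ for all $t\in\F_p$. By Taylor's formula,
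\[
 \sum_{k\geq0}\psi_k\,\partial_X^{(k)}\bar f=0,\qquad
 \psi_k=\sum_{t\in\F_p}(t-X)^k\bigl(1-(X-t)^{p-1}\bigr).
\]
Here $\psi_0=1$. For $k\geq1$ the polynomial $\psi_k$ is invariant under $X\mapsto X+1$ and vanishes at $0$, so it lies in $(X^p-X)\F_p[X^p-X]$. Hence $\bar f\in(X^p-X)\pi(R)$. This proves \eqref{eq:kernel}.

The deformed expansion of $h$ is a unit multiple of $U/p$, respectively $(X^p-X)/p$, plus an integral term. Replacing $U$ by $pU$, respectively $X$ by $pX$, shows that $h\in R'$ and that $\pi'(h)$ has degree one in this variable. The variable does not occur in $\pi'(R)$. So if $f_k\in R$ and $\sum f_kh^k\in pR'$, then all $\pi'(f_k)$ vanish, and $\sum f_kh^k\in pR[h]$ by \eqref{eq:kernel}. Since $R[h]\otimes\Q=\M$, it follows that $R'=R[h]$.
\end{proof}

\begin{lem}\label{lem:gr}
Let $R\subseteq\M$ be an $\cO$-algebra and let $h\in\M$ have degree $r$. If $ph\in R$ and $[ph]_r$ is not a zero divisor in $\gr R/p\gr R$, then $\gr R[h]=(\gr R)\bigl[[h]_r\bigr]$.
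\end{lem}

\begin{proof}
Let $f=\sum_{i=0}^kf_ih^i$ with $f_i\in R$ have degree at most $n$. We show by induction on $k$ that $[f]_n\in(\gr R)[[h]_r]$. Let $k\geq1$, and write $f_k=f'+pf''$ in $R$ with $f'$ zero or of least possible degree $m$.

If $f'\neq0$, then $[f']_m\notin p\gr R$, so $[f']_m[ph]_r^k\notin p\gr R$. If $m+kr>n$, this would be the leading term of $f'(ph)^k-p^kf\in pR$, which is impossible. So in any case $f'h^k$ has degree at most $n$. Since $ph\in R$, the form $f-f'h^k$ is a polynomial over $R$ of degree less than $k$ in $h$, and induction applies.
\end{proof}

\subsection{The MacMahon series}

\begin{lem}\label{lem:binom}
Let $m\in\Z$ and let $n\geq1$ be a power of $p$. Then $\binom{m+nX}k\in\cO[X]$ for $k<pn$, and
\[
 p\binom{m+nX}{pn}\equiv X-X^p\pmod{p\cO[X]}.
\]
For $p=2$ one also has, modulo $2\cO[X]$,
\[
 \binom{m+nX}n\equiv\binom mn+X,\qquad
 2\binom{m+nX}{3n}\equiv(X^2+X)\Bigl(\binom mn+X\Bigr).
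\]
\end{lem}

\begin{proof}
Write $(1+s)^n=(1+s^n)(1+pf)$ with $f\in s\Z[[s]]$. As $p^k/k!\in p\cO$ for $k\geq1$, we have $(1+pf)^X\in1+p\cO[X][[s]]$. Up to this factor, $(1+s)^{m+nX}$ equals $(1+s)^m\sum_k\binom Xks^{nk}$. Now compare coefficients, using $p\binom Xp\equiv X-X^p$ and, for $p=2$, $2\binom X3\equiv X(X^2+X)$.
\end{proof}

The triple product identity reads $\varphi^3\Theta=\sum_{m\geq0}(-1)^mq^{m(m+1)/2}\,2\sinh((m+\frac12)T)$. Identically in $m$ we have $2\sinh((m+\frac12)T)=\sum_rC_r(m)u^{2r+1}$, where
\[
 C_r(m)=\frac{2m+1}{2r+1}\binom{m+r}{2r}=\binom{m+r+1}{2r+1}+\binom{m+r}{2r+1}.
\]
With \eqref{eq:tau} this gives a deformation of the formula of Andrews--Rose \cite{AR},
\begin{equation}\label{eq:AR}
 \tau_{w,0}A_r=\frac{(-1)^r}{w\varphi^3}\sum_{m\geq0}(-1)^mC_r(m')\,q^{m(m+1)/2},
 \qquad m'=m+\frac{(w-1)(2m+1)}2 .
\end{equation}
The case $r=0$ is Jacobi's identity for $\varphi^3$. The dependence on $c$ is given by
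\begin{equation}\label{eq:c}
 \sum_{r\geq0}(-1)^r\tau_{w,c}A_r\,u^{2r}
 =\prod_{m\geq1}\exp\bigl(c\,\delta_mu^{2m}\bigr)\cdot\sum_{r\geq0}(-1)^r\tau_{w,0}A_r\,u^{2r},
\end{equation}
where
\begin{equation}\label{eq:T}
 T=\sum_{k\geq0}\binom{2k}k\frac{(-1)^ku^{2k+1}}{16^k(2k+1)},\qquad
 T^2=\sum_{m\geq1}\delta_mu^{2m},\qquad\delta_m=\frac{2(-1)^{m-1}}{m^2\binom{2m}m}.
\end{equation}

\begin{lem}\label{lem:A}
Let $p$ be odd.
\begin{enumerate}[(i)]
\item If $2r+1<p^{a+1}$ and $r<r_{j+1}$, then $A_r\in R_{a,j}$.
\item If $2r+1<p^{a+1}$ and $r=r_{j+1}$, then $pA_r\in R_{a,j}$ and $\pi(pA_r)\in\F_p^\times U$.
\item If $2r+1=p^{a+1}$ and $r<r_{j+1}$, then $pA_r\in R_{a,j}$ and $\pi(pA_r)=(-1)^r(X-X^p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w=1+p^aX$ we have $m'=m+p^a(m+\frac12)X$. By Lemma~\ref{lem:binom}, $C_r(m')$ is integral if $2r+1<p^{a+1}$, and $pC_r(m')\equiv(2m+1)(X-X^p)$ if $2r+1=p^{a+1}$. By \eqref{eq:AR}, $\tau_{w,0}A_r$ is integral in the first case, and $p\tau_{w,0}A_r\equiv(-1)^r(X-X^p)$ in the second.

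The coefficient of $u^n$ in $T$ has valuation at least $-v_p(n)$, with equality if $n$ is a power of $p$. If $v_p(n)+v_p(n')\geq j$, then $n+n'\geq2r_j$, with equality only for $\{n,n'\}=\{p^{\lfloor j/2\rfloor},p^{\lceil j/2\rceil}\}$. Hence $v_p(\delta_m)>-j$ for $m<r_j$, and $v_p(\delta_{r_j})=-j$.

Now take $c=p^jU$ in \eqref{eq:c}. The factors with $m<r_j$ are integral. Those with $r_j\leq m<r_{j+1}$ are integral through order $u^{2r_{j+1}}$, because $pr_j>r_{j+1}$. Through this order the product is therefore an integral series plus a unit multiple of $p^{-1}Uu^{2r_{j+1}}$. The three assertions follow.
\end{proof}

\begin{lem}\label{lem:start}
The ring $\cO[\ee_1,\ee_2,\ee_3]$ equals $\gr R_{3,2}$ if $p=2$ and $\gr R_{1,2}$ if $p=3$. For $p\geq5$ one has $\gr R_{1,1}=K$.
\end{lem}

\begin{proof}
Let $p=2$ and $R=R_{3,2}$, or $p=3$ and $R=R_{1,2}$. Then $A_1,A_2,A_3\in R$ by \eqref{eq:AR}, \eqref{eq:c} and Lemma~\ref{lem:binom}. At $(q,w,c)=(0,1,0)$ the vector $((-1)^r\tau_{w,c}A_r)_{r=1,2,3}$ vanishes, and its derivatives with respect to $q,w,c$ are
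\[
 (-1,0,0),\qquad\bigl(\tfrac1{12},-\tfrac1{120},\tfrac1{840}\bigr),\qquad\bigl(1,-\tfrac1{12},\tfrac1{90}\bigr).
\]
Their determinant is $-1/(2^5\,3^3\,5^2\,7)$. So the Jacobian with respect to $(q,X,U)$ is a unit, and $\pi(A_1),\pi(A_2),\pi(A_3)$ are algebraically independent over $\F_p$. As $\Q[A_1,A_2,A_3]=\M$, we get $R=\cO[A_1,A_2,A_3]$. The claim follows because $\ee_1,\ee_2,\ee_3$ are algebraically independent.

Let $p\geq5$ and $h=(E_{p-1}-1)/p$. Then $H[z,h]\subseteq R_{1,0}$. The map $\pi$ is the ordinary reduction on $H$, while $\pi(z)=z-U$ and $\pi(h)=h-X$. By Theorem~\ref{thm:sd}, a polynomial in $z,h$ over $H$ that is killed by $\pi$ has coefficients in $(p,ph)$, so it lies in $pH[z,h]$. Hence $R_{1,0}=H[z,h]$. Lemma~\ref{lem:gr}, applied to $H[z]$, gives
\[
 \gr R_{1,0}=H[x,z]=\bigoplus_{b\in\fB}b\,\cO[x,py,z].
\]
By \eqref{eq:theta} we have $\ee_{d+1}\in\cO^\times y+H[x,z]$, and $py$ is not a zero divisor in $H[x,z]/(p)$. Now apply Lemma~\ref{lem:A}(ii), Proposition~\ref{prop:step} and Lemma~\ref{lem:gr} to $A_{d+1}$.
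\end{proof}

\subsection{Congruences of smaller weight}
The congruence of Lemma~\ref{lem:A}(iii) has degree $(p^{a+1}-1)/2$. We now realize it in degree $dp^a$. Let $\beta(f)$ be the constant term of $f$, and put $\kappa_a=v_p(p^a!)=(p^a-1)/(p-1)$.

\begin{prop}\label{prop:W}
Let $p$ be odd and $a\geq1$. There is a form $W_a\in\M$ of degree $dp^a$ with
\[
 pW_a\in R_{a,2a},\qquad\pi(pW_a)=X-X^p,\qquad v_p\bigl(\beta([W_a]_{dp^a})\bigr)=-p^a-\kappa_a .
\]
\end{prop}

\begin{proof}
Let $\varrho=(d,d-1,\dots,-d)$ and $\Omega=\varrho+p\{m\in\Z^p\mid\sum m_i=0\}$. Put $n(\xi)=(|\xi|^2-|\varrho|^2)/(2p)$, which is a positive integer for $\xi\in\Omega\setminus\{\varrho\}$. Macdonald's identity for $\mathfrak{sl}_p$ \cite{Ma} states that
\[
 \Phi:=\prod_{1\leq i<j\leq p}\Theta(T_i-T_j)
 =\varphi^{1-p^2}\sum_{\xi\in\Omega}q^{n(\xi)}\sum_{\sigma\in S_p}\sgn(\sigma)\,e^{\sum_i\xi_{\sigma(i)}T_i}.
\]
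For an antisymmetric polynomial $f\in\Q[\xi_1,\dots,\xi_p]$ define
\[
 \langle f\rangle=\frac1{p!}f(\partial_{T_1},\dots,\partial_{T_p})\Phi\Big|_{T=0}
 =\varphi^{1-p^2}\sum_{\xi\in\Omega}f(\xi)q^{n(\xi)}.
\]
This series has constant term $f(\varrho)$. By \eqref{eq:theta} it lies in $\M_k$ if $f$ is homogeneous of polynomial degree $pd+k$. In particular, for $V=\prod_{i<j}(\xi_i-\xi_j)$ we get $\langle V\rangle=V(\varrho)\in\cO^\times$. By \eqref{eq:tau},
\begin{equation}\label{eq:bracket}
 w^{pd}\,\tau_{w,c}\langle f\rangle=\bigl\langle(e^{c\Delta}f)(w\xi)\bigr\rangle,
 \qquad\Delta=\sum_{i<j}(\partial_i-\partial_j)^2 .
\end{equation}

The coordinates of $\xi\in\Omega$ form a complete residue system modulo $p$. Hence $Y(\xi)=(1+\sum_i\xi_i^{p-1})/p$ is an integer. Put
\[
 f=V\cdot\binom Y{p^a},\qquad W_a=\langle f\rangle/V(\varrho).
\]
The top component of $W_a$ has degree $dp^a$ and constant term $(\sum_i\varrho_i^{p-1}/p)^{p^a}/p^a!$, which has the stated valuation.

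Fix $\xi\in\Omega$ and let $\nu=(\nu_1,\dots,\nu_p)$ be indeterminates. Then $Y(\xi+p^a\nu)=Y(\xi)+p^{a-1}Y'$, where $Y'\in\Z[\nu]$ is congruent modulo $p$ to the linear form $\eta(\nu)=-\sum_i\xi_i^{p-2}\nu_i$. By Lemma~\ref{lem:binom},
\[
 f_\xi(\nu):=pf(\xi+p^a\nu)\equiv V(\xi)\bigl(\eta-\eta^p\bigr)\pmod{p\cO[\nu]}.
\]
The operators $(\partial_i-\partial_j)^{2k}/(2k)!$ preserve $\cO[\nu]$. For $k\geq1$ they kill $\eta-\eta^p$ modulo $p$, since its only nonzero Hasse derivatives of positive order have order $1$ or $p$. Thus $e^{U\Delta}f_\xi$ is integral and congruent to $f_\xi$. Since $\eta(X\xi)\equiv X$, for $w=1+p^aX$ and $c=p^{2a}U$ we obtain
\[
 p\,(e^{c\Delta}f)(w\xi)=(e^{U\Delta}f_\xi)(X\xi)\equiv V(\xi)(X-X^p).
\]
Inserting this in \eqref{eq:bracket} and using $\langle V\rangle=V(\varrho)$ completes the proof.
\end{proof}

\section{Bases and the spanning theorem}\label{sec:bases}

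\subsection{The basis theorem at $2$}
Let $p=2$, so that $(x,y,z)=(G_2,G_4,G_6)$.

\begin{thm}\label{thm:two}
One has $\gr\M_\cO=\cS$, and the $G(\lambda)$ with $\lambda_1\leq3$ form an $\cO$-basis of this ring.
\end{thm}

\begin{proof}
\emph{Leading terms.} Write $T^2\wp=1+Q(s)$ with $s=T^2$, so that $Q=\sum_{m\geq2}2(2m-1)G_{2m}s^m$. As in the proof of \cite[Thm.~4.1]{BY}, equation \eqref{eq:wp} becomes
\[
 (sQ'-Q-1)^2=(1+Q)^3-30ys^2(1+Q)-70zs^3 ,
\]
and determines the $m$th coefficient of $Q$ by a division by $2m+1$. Hence $2G_{2m}\in\cO[2y,2z]$ for $m\geq2$. So the coefficient of $y^kz^l$ in $G_{2m}/m$ has valuation at least $k+l-1-v_2(m)$, where $2k+3l=m$. For $m\geq4$ this is nonnegative, except for $y^2$ and $yz^2$, where it is $-1$. Therefore the series
\[
 \sum_{n\geq0}\Pi_ns^n:=\exp\Bigl(\frac z3s^3+\sum_{m\geq4}(-1)^{m-1}\frac{G_{2m}}ms^m\Bigr)
\]
has coefficients in the divided power algebra $\bigoplus\cO\gamma_k(y)\gamma_l(z)$. For $y=0$ the terms with $m\geq4$ are multiples of powers $z^l\in2\cO\gamma_l(z)$, $l\geq2$. So $\gamma_n(z)$ occurs in $\Pi_{3n}$ with unit coefficient.

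Define $\eps_n$ by $\sum\eps_ns^n=\exp(xs-ys^2/2)$. Then
\begin{equation}\label{eq:hermite}
 \ee_n=\sum_k\eps_k\Pi_{n-k},\qquad
 \eps_m\eps_n=\sum_{k=0}^{\min(m,n)}\binom{m+n-2k}{n-k}\gamma_k(y)\,\eps_{m+n-2k}.
\end{equation}
The second identity is the product formula for Hermite polynomials, and follows by multiplying two generating series. Put $x_l=\eps_{2^l}$ and
\[
 L_i=\cO[x_0,\dots,x_i,\ y_0,\dots,y_{i-1},\ z_0,\dots,z_{i-1}]\qquad(i\geq1).
\]
Fix $i$, and let $n=2^i$ and $L'=L_i[y_i]$. By \eqref{eq:hermite} and induction, $\eps_k\in L_i$ for $k<2n$. Central binomial coefficients $\binom{2k}k$ with $k\geq1$ are even, so
\[
 \tbinom{2n}n\eps_{2n}\in x_i^2-y_i+2L_i .
\]
Also $v_2\binom{2n}n=1$, $2y_i\in L_i$ and $\ee_{2n}\in\eps_{2n}+\cO y_i+L_i$. Hence
\begin{equation}\label{eq:lead1}
 2\ee_{2n}\in y_i+L_i,\qquad \ee_{2n}\in x_{i+1}+L',\qquad 2x_{i+1}\in x_i^2-y_i+2L'.
\end{equation}

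Next, $\eps_{2n+m}\in\eps_{2n}\eps_m+L'$ for $0\leq m\leq n$, by induction on $m$. Indeed, in the product formula for $\eps_{2n}\eps_m$ the term $k=0$ has odd coefficient. The terms with $2k>m$ lie in $L'$. Those with $0<2k\leq m$ have even coefficients by Lucas's theorem, so they lie in $L'$ by the induction hypothesis and $2\eps_{2n}\in L'$.

Now consider $\ee_{3n}=\sum_k\eps_k\Pi_{3n-k}$ modulo $L'$. The terms with $k\geq2n$ add up to $\eps_{2n}\ee_n$, those with $0<k<2n$ vanish, and the term $k=0$ gives $z_i$. Thus
\begin{equation}\label{eq:lead2}
 \ee_{3n}-\ee_n\ee_{2n}\in z_i+L'.
\end{equation}

\emph{The induction.} We show that $\gr R_{i+2,2i}=L_i$ and that this ring is a tower. For $i=1$ this follows from Lemma~\ref{lem:start}, since $\ee_2=x_1=(x^2-y)/2$ and $\ee_3=\eps_3+z/3$. Assume it for $i$, and let $w=1+4nX$. In \eqref{eq:AR} we have $m'=m+2n(2m+1)X$ and $C_r(m')/w=\frac{2m+1}{2r+1}\binom{m'+r}{2r}$. Apply Lemma~\ref{lem:binom} with $2n$ in place of $n$, and note that $\binom{m+3n}{2n}\equiv\binom{m+n}{2n}+1$. We find that $\tau_{w,0}A_r$ is integral for $r<2n$ and that
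\begin{equation}\label{eq:w2}
 2\tau_{w,0}A_{2n}\equiv X^2+X,\qquad
 2\tau_{w,0}A_{3n}\equiv(X^2+X)(\tau_{w,0}A_n+1)\pmod2 .
\end{equation}
The proof of that lemma also shows that $2\tau_{w,0}A_r$ is integral for $r<4n$.

By \eqref{eq:T}, $-v_2(\delta_m)=2v_2(m)+s_2(m)-1$, where $s_2$ is the binary digit sum. For $m=n,2n,3n$ this equals $2i,2i+2,2i+1$. For $n\nmid m$ it is at most $2i-1$ if $m<2n$, and at most $2i$ if $m<4n$. We now adjoin three forms, each time using Proposition~\ref{prop:step} and Lemmas~\ref{lem:tower} and~\ref{lem:gr}.

First let $c=2^{2i}U$. The product in \eqref{eq:c} is integral below $u^{4n}$, and four times its coefficient of $u^{4n}$ is congruent to $U$. So $\pi(4A_{2n})=U$. By \eqref{eq:lead1}, $4\ee_{2n}\equiv y_{i-1}^2\pmod{2L_i}$. Adjoining $2A_{2n}$ gives $\gr R_{i+2,2i+1}=L'$.

Next let $c=2^{2i+1}U$. Through order $u^{6n}$ the product in \eqref{eq:c} is $1+c\delta_{2n}u^{4n}$ times an integral series congruent to $1$ modulo $(2,u^{6n})$, and $2c\delta_{2n}\equiv U$. With \eqref{eq:w2} we get
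\[
 \pi(2A_{2n})=X^2+X+U,\qquad
 \pi(2A_{3n})=(X^2+X)(\pi(A_n)+1)+U\pi(A_n).
\]
So $h=A_{3n}-(A_n+1)A_{2n}$ satisfies $\pi(2h)=U$. By \eqref{eq:lead2}, $[2h]_{3n}\equiv z_{i-1}^2\pmod{2L'}$. Adjoining $h$ gives $\gr R_{i+2,2i+2}=L'[z_i]$.

Finally, $\pi_{i+2,2i+2}(2A_{2n})=X^2+X$, and $2\ee_{2n}\equiv x_i^2-y_i\pmod{2L'}$ by \eqref{eq:lead1}. Adjoining $A_{2n}$ gives $\gr R_{i+3,2i+2}=L_{i+1}$, which is a tower.

\emph{The basis.} All adjoined leading terms lie in $\cS$, so $\gr\M_\cO=\bigcup_iL_i=\cS$. By \eqref{eq:hermite} this ring has the basis $\eps_j\gamma_k(y)\gamma_l(z)$. This basis is unitriangular with respect to the elements $x^jy^kz^l/(j!\,k!\,l!)$.

Let $m_{jkl}$ be the image of the monomial symmetric function $m_{(3^l,2^k,1^j)}$ under $s_\lambda\mapsto G(\lambda)$. The proof of \cite[Thm.~4.1]{BY} shows that the $j!\,k!\,l!\,m_{jkl}$ form a basis of $\cO[x,y,z]$, and that the $m_{jkl}$ are related to the $G(\lambda)$ with $\lambda_1\leq3$ by a unitriangular integer matrix. So in each degree these $G(\lambda)$ span a sublattice of $\cS$ with the same determinant as $\cS$, up to a unit. They are therefore a basis.
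\end{proof}

\subsection{Bases at odd primes}
Let $p$ be odd, and put
\[
 \cT_N=\bigoplus_{n=0}^Np^{-\lfloor(N-n)/d\rfloor}\cS_n .
\]
Then $\cT_N\cT_{N'}\subseteq\cT_{N+N'}$. By \eqref{eq:T}, the coefficient of $u^{2k+1}$ in $T$ has valuation at least $-v_p(2k+1)\geq-k/d$. So \eqref{eq:theta} gives $A_r\in\cT_r$, and hence
\begin{equation}\label{eq:GT}
 \cG_N\subseteq\cT_N\cap\M_\cO .
\end{equation}

For $f\in\M_{2n}$ put $\chi(f)=v_p(\beta(f))+n/d$. This function is additive on products. We have $\chi(x)=0$ and $\chi(y)=\chi(z)=1/d$; for $p=3$ use $\beta(\ee_r)=(-1)^r/(4^r(2r+1)!)$. Hence $\chi$ is positive on every basis element in Proposition~\ref{prop:S} other than the powers of $x$. In particular $\chi\geq0$ on $\cS_n$, and $f\in\cS_{di}$ has $\chi(f)=0$ exactly when $x^i$ occurs in $f$ with unit coefficient.

Choose forms $\tilde x_0,\tilde y_l,\tilde z_l$ with leading terms $x,y_l,z_l$, each lying in $\cG_n$ for $n$ its degree. We shall construct $\tilde x_1,\tilde x_2,\dots$ such that $\tilde x_l$ has degree $dp^l$ and, with $x_l$ its leading term,
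\begin{equation}\label{eq:x}
 \chi(x_l)=-\kappa_l,\qquad p^e\tilde x_l\in\cG_{d(p^l+\kappa_l-e)}\quad(0\leq e\leq\kappa_l).
\end{equation}
For $l=0$ this holds. Note that $d(p^l+\kappa_l)=(p^{l+1}-1)/2$. For $1\leq a\leq\infty$ let $\fM_a$ be the set of monomials
\[
 \fm=b\prod_{l<a}\tilde x_l^{\,i_l}\prod_{l\geq0}\tilde y_l^{\,j_l}\tilde z_l^{\,k_l}\qquad(b\in\fB)
\]
with all exponents less than $p$, except that $i_{a-1}$ is arbitrary if $a$ is finite. Put
\[
 \kappa(\fm)=\sum_li_l\kappa_l,\qquad
 e_N(\fm)=\kappa(\fm)-\Bigl\lfloor\frac{N-\deg\fm}d\Bigr\rfloor .
\]

\begin{lem}\label{lem:T}
Suppose that \eqref{eq:x} holds for all $l<a$. Then the elements $p^{e_N(\fm)}\fm$ with $\fm\in\fM_a$ and $\deg\fm\leq N$ form a basis of $\cT_N$, and $p^{\max(0,e_N(\fm))}\fm\in\cG_N$ for these $\fm$. In particular, every element of $\cT_N$ that is an $\cO$-linear combination of $\fM_a$ lies in $\cG_N$.
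\end{lem}

\begin{proof}
Distributing $p^e$ among the factors of $\fm$ and using \eqref{eq:x} gives
\[
 p^e\fm\in\cG_{\deg\fm+d(\kappa(\fm)-e)}\qquad(0\leq e\leq\kappa(\fm)).
\]
This proves the second claim. Taking $e=\kappa(\fm)$ and using \eqref{eq:GT}, we also get $p^{e_N(\fm)}\fm\in\cT_N$.

By Proposition~\ref{prop:S}, $\cS/p\cS$ is a polynomial ring in $x$ over the algebra with basis $b\gamma_j(y)\gamma_k(z)$. By \eqref{eq:x}, $p^{\kappa_l}x_l$ lies in $\cS$ and reduces to a polynomial of degree $p^l$ in $x$ with leading coefficient in $\F_p^\times$. So the leading terms of the $p^{\kappa(\fm)}\fm$ form a basis of $\cS$. The first claim follows by removing the top component of an element of $\cT_N$ repeatedly.
\end{proof}

\begin{thm}\label{thm:odd}
There are forms $\tilde x_l$ satisfying \eqref{eq:x} such that, for every $N$, the $\fm\in\fM_\infty$ of degree at most $N$ form a basis of $F_{\leq2N}\Mz\otimes\cO$. The corresponding elements $p^{\max(0,e_N(\fm))}\fm$ form a basis of $\cG_N$, and $\cG_N=\cT_N\cap\M_\cO$.
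\end{thm}

\begin{proof}
We show by induction on $a\geq1$ that there are $\tilde x_0,\dots,\tilde x_{a-1}$ satisfying \eqref{eq:x} such that $\gr R_{a,2a}$ is a tower, generated over $K$ by $x_0,\dots,x_{a-1}$ and the $y_l,z_l$ of degree at most $r_{2a}=p^a$.

\emph{Increasing $j$.} Let $r=r_{j+1}$ with $2r+1<p^{a+1}$. Suppose that $\gr R_{a,j}$ is a tower whose generators $y_l,z_l$ are those of degree less than $r$. Let $\zeta\in\{y_l,z_l\mid l\geq1\}$ have degree $r$. By Proposition~\ref{prop:S}, $p\ee_r$ is congruent modulo $p\gr R_{a,j}$ to a unit times the $p$th power of the predecessor of $\zeta$. Lemma~\ref{lem:A}(ii), Proposition~\ref{prop:step} and Lemmas~\ref{lem:tower} and~\ref{lem:gr} show that $\gr R_{a,j+1}$ is the tower obtained by adjoining $\zeta$.

With Lemma~\ref{lem:start} this settles $a=1$. It also leads from $R_{a+1,2a}$ to $R_{a+1,2a+2}$, since $2p^{a+1}+1<p^{a+2}$.

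\emph{Increasing $a$.} It remains to pass from $R=R_{a,2a}$ to $R_{a+1,2a}$. Let $r=(p^{a+1}-1)/2$, so that $r<r_{2a+1}$. By Lemma~\ref{lem:A}(i) we have $\cG_{p^a}\subseteq R$, so $R$ contains the chosen lifts of all generators of its tower. By Lemma~\ref{lem:tower}(i), the $\fm\in\fM_a$ of degree at most $r$ form a basis of $\{f\in R\mid\deg f\leq r\}$. Lemma~\ref{lem:T} now gives
\begin{equation}\label{eq:RT}
 R\cap\cT_N\subseteq\cG_N\qquad(N\leq r).
\end{equation}

Write $A_r=\sum_{\fm\in\fM_a}t_\fm\fm$ with $t_\fm\in\Q$. By Lemma~\ref{lem:A}(iii) we have $pt_\fm\in\cO$. Since $A_r\in\cT_r$, Lemma~\ref{lem:T} shows that every single term $t_\fm\fm$ lies in $\cT_r$. By Lemma~\ref{lem:A}(iii) and Proposition~\ref{prop:W}, $\pi$ kills $p(A_r-(-1)^rW_a)$, so
\begin{equation}\label{eq:AW}
 A_r-(-1)^rW_a\in R .
\end{equation}
As $W_a$ has degree $dp^a$, it follows that $t_\fm\in\cO$ whenever $\deg\fm>dp^a$. Define
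\[
 \tilde x_a=\sum_{\deg\fm\leq dp^a}t_\fm\fm,\qquad x_a=[\tilde x_a]_{dp^a}.
\]
Then $A_r-\tilde x_a\in R\cap\cT_r$, so $\tilde x_a\in\cG_r$ by \eqref{eq:RT}. For $1\leq e\leq\kappa_a$ we have $r-de\geq dp^a$, and hence $p^e\tilde x_a\in R\cap\cT_{r-de}\subseteq\cG_{r-de}$. This is the second condition in \eqref{eq:x}.

Let $\fm\in\fM_a$ have degree $dp^a$. Since $\kappa_l/p^l$ increases with $l$, we have $\kappa(\fm)\leq p\kappa_{a-1}=\kappa_a-1$. So the leading term of $\fm$ has $\chi\geq1-\kappa_a$. Equality requires $\fm$ to be a monomial in the $\tilde x_l$ alone, which forces $\fm=\tilde x_{a-1}^{\,p}$. On the other hand the leading term of $W_a$ has $\chi=-\kappa_a$, and $\tilde x_a-(-1)^rW_a\in R$ by \eqref{eq:AW}. Hence $\chi(x_a)=-\kappa_a$, which is the first condition in \eqref{eq:x}.

As $\chi(px_a)=1-\kappa_a$, the coefficient $pt_\fm$ of $\fm=\tilde x_{a-1}^{\,p}$ must be a unit. So $px_a$ is an $x_{a-1}$-relation. Moreover $\pi(p\tilde x_a)=\pi(pA_r)=\pm(X^p-X)$. Proposition~\ref{prop:step} and Lemmas~\ref{lem:tower} and~\ref{lem:gr} show that $\gr R_{a+1,2a}$ is the tower $(\gr R)[x_a]$. This completes the induction.

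The ring $\gr\M_\cO$ is the union of these towers. By Lemma~\ref{lem:tower}(i) the leading terms of $\fM_\infty$ form a basis of it, which proves the first assertion. By Lemma~\ref{lem:T} the elements $p^{\max(0,e_N(\fm))}\fm$ then form a basis of $\cT_N\cap\M_\cO$ and lie in $\cG_N$. Together with \eqref{eq:GT} this proves the rest.
\end{proof}

\subsection{Proofs of the main theorems}
All assertions can be checked one prime at a time.

\begin{proof}[Proof of Main Theorem~\ref{main:lattice}]
At $p=2$, Theorem~\ref{thm:two} gives $\cG_N=F_{\leq2N}\Mz\otimes\cO$. So there is no condition in (i) and no $2$-part in (ii). At odd $p$, part (i) is the equality $\cG_N=\cT_N\cap\M_\cO$ of Theorem~\ref{thm:odd}.

For (ii), the factor $\prod\tilde x_l^{\,i_l}$ of $\fm\in\fM_\infty$ is determined by $i=\sum i_lp^l$. It has degree $di$, and $\kappa(\fm)=v_p(i!)$ by Legendre's formula. Comparison with the Hilbert series of $\M$ shows that there are $\mu_p(k)$ choices of degree $k$ for the remaining factor. For such $\fm$ we have $\max(0,e_N(\fm))=e(i,k)$, and Theorem~\ref{thm:odd} gives the stated decomposition.
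\end{proof}

By part (ii), for $N\geq n$ the $p$-part vanishes exactly when
\begin{equation}\label{eq:crit}
 N\geq k+di+d\,v_p(i!)\qquad\text{whenever }di+k\leq n\text{ and }\mu_p(k)>0 .
\end{equation}
For $p=3$ the right side is largest at $(i,k)=(n,0)$. For $p\geq5$ we have $\deg z=1$, so all $\mu_p(k)$ are positive. In both cases \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:Bp}
 N\geq n+d\,v_p\bigl(\lfloor n/d\rfloor!\bigr).
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{main:span}]
Let $n=\lfloor k/2\rfloor$. The condition $N\geq n$ is necessary for reasons of weight. For $p=3$, \eqref{eq:Bp} reads $N\geq n+v_3(n!)=B(k)$. For $p\geq5$ the second summand in \eqref{eq:Bp} vanishes unless $n\geq dp\geq10$, and then it is at most $n/(2d)\leq n/4\leq\lfloor n/3\rfloor$. So the condition at $3$ implies all the others.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:basis}]
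The first statement follows from Theorem~\ref{thm:two}, since $G(\lambda)$ is the leading term of $g(\lambda)$. The second is \eqref{eq:Bp} with $N=n$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:Psi}\normalfont
The lower bound in Main Theorem~\ref{main:span} can be seen directly. With $D=q\frac d{dq}$, the pentagonal number theorem shows that the series \eqref{eq:Psi} is $\Psi_n=\varphi^{-1}\binom Dn\varphi$. Since $D\varphi=-A_1\varphi$, it lies in $F_{\leq2n}\Mz$ and has leading term $(D-G_2)^n(1)/n!$. The constant term of this form is $1/(24^nn!)$, so at $p=3$ it has $\chi=-v_3(n!)$. If $\Psi_n\in\cG_N$, then \eqref{eq:GT} gives $\chi\geq n-N$, and hence $N\geq n+v_3(n!)$. For instance, $\Psi_9$ has weight $18$ and needs $13$ boxes.
\end{ex}

Main Theorems~\ref{main:span} and~\ref{main:lattice} give the following values for $B(k)$ and for the index of $\sum_{|\lambda|\leq k/2}\Z\,g(\lambda)$ in $F_{\leq k}\Mz$:
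\[
\begin{array}{c|ccccccccc}
 k&4&6&8&10&12&14&16&18&20\\\hline
 \text{index}&1&3&3&3^2&3^4&3^6&3^8&3^{14}&3^{19}\cdot5\\
 B(k)&2&4&5&6&8&9&10&13&14
\end{array}
\]
The columns with $k\leq16$ agree with the machine computation in \cite[\S4.3]{BY}, which is not used in the proofs.

\end{document}
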